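\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\su}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\om}{\omega}
\newcommand{\N}{\mathbb N}
\newcommand{\bb}{\mathfrak b}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newenvironment{proof}{\noindent{\bf Proof}.\ }{\hfill$\square$\medskip}

\begin{document}

\title{Not every van der Waerden space is Hindman}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Hausdorff space is \emph{van der Waerden} if each sequence in it
converges along a set of indices containing arbitrarily long arithmetic
progressions. It is \emph{Hindman} if each sequence in it IP-converges
along the finite sums of some infinite set. Kojman and Shelah used the
continuum hypothesis to construct a compact, separable van der Waerden
space which is not Hindman.

We give a short proof of their theorem, with a space defined directly from
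an unbounded scale of functions. A further diagonal argument shows that
the same space works in ZFC.
\end{abstract}

\section{Introduction}

Call a subset of $\om$ an \emph{AP-set} if it contains arbitrarily long
finite arithmetic progressions. A Hausdorff space $X$ is \emph{van der
Waerden} if every sequence $f:\om\to X$ converges along some AP-set. For
infinite $B\su\om$, write $FS(B)$ for the set of sums of nonempty finite
subsets of $B$. A sequence $f$ \emph{IP-converges} to $q$ along $FS(B)$ if
each neighborhood of $q$ contains $f[FS(B\sm\{0,\dots,m-1\})]$ for some
$m$. The space $X$ is \emph{Hindman} if every sequence in $X$ IP-converges
along some such $FS(B)$.

Both notions are due to Kojman \cite{K1,K2}. Kojman and Shelah \cite{KS}
proved from the Continuum Hypothesis (CH) that a compact, separable van der
Waerden space need not be Hindman. Jones \cite{J} weakened CH to Martin's
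axiom for $\sigma$-centered forcing, and the method was generalized in
\cite{F,Kw,FKK}. These examples come from almost disjoint families, built by
a transfinite recursion which lists the sequences and provides for each in
turn. Kwela \cite[Proposition 11.3]{Kw} showed that every infinite maximal
almost disjoint family gives a non-Hindman space. This removes the need, in
\cite{KS}, to keep sets $FS(B)$ out of the members of the family, but the
recursion remains.

We replace the almost disjoint family by a chain, given by one formula from
an arbitrary unbounded scale. No sequences or AP-sets are listed, and a
single property of the chain, Lemma~\ref{chain}(3), drives both halves of
the proof. Theorem~\ref{ch} is the theorem of \cite{KS}. Its proof uses CH
only in the last step, and Theorem~\ref{zfc} removes that use. Kwela
\cite[Section 1]{Kw} remarked that he knew of no results on the necessity of
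CH or Martin's axiom here, and we know of no earlier Hausdorff example in ZFC.

We claim no novelty for the topology. The compactification of the integers
along a chain is that of Franklin and Rajagopalan \cite{FR}, and unbounded
scales are a familiar source of counterexamples about convergence; see van
Douwen \cite{vD}, Nyikos \cite{N} and, for the related Ramsey spaces, Corral,
Guzm\'an and L\'opez-Callejas \cite{CGL}. The last step of
Theorem~\ref{zfc}, a diagonalization over fewer than $\bb$ neighborhoods, is
of the kind used for Ramsey spaces by Kubi\'s and Szeptycki \cite{KSz}.

\subsection{Notation and combinatorial preliminaries}

Let $\N=\om\sm\{0\}$. For $k\in\om$, let $N_k$ be the set of positive
integers not divisible by $2^k$. The sets $N_k$ increase with $k$ and their
union is $\N$.

For $g,h:\om\to\om$, write $g<^*h$ if $g(k)<h(k)$ for all large $k$. The
cardinal $\bb$ is the least size of a family of functions with no
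$<^*$-upper bound. It is regular and $\om_1\le\bb\le2^{\aleph_0}$ (see
\cite{vD}), so CH gives $\bb=\om_1$. Fix an \emph{unbounded scale}, that is,
a $<^*$-increasing unbounded sequence $\langle g_\alpha:\alpha<\bb\rangle$
of increasing functions. To get one, take an unbounded family
$\{h_\alpha:\alpha<\bb\}$ and let $g_\alpha$ be an increasing upper bound
for $h_\alpha$ and the earlier $g_\beta$.

The only Ramsey-theoretic fact we need is van der Waerden's theorem
\cite{VDW}, in the form: if a finite union of sets is an AP-set, then so is
one of the sets. The following consequence is essentially from \cite{K1}.

\begin{lemma}\label{ctble}
Let $K$ be a countable compact subset of a Hausdorff space $X$, and let
$f:\om\to X$. If $f^{-1}[K]$ is an AP-set, then $f$ converges along some
AP-set to a point of $K$.
\end{lemma}

\begin{proof}
There is $y\in K$ such that $f^{-1}[U]$ is an AP-set for every neighborhood
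$U$ of $y$ in $K$, since otherwise a finite subcover of $K$ would contradict
van der Waerden's theorem. Countable compact Hausdorff spaces are first
countable, so $y$ has a decreasing neighborhood base $(U_n)_{n\in\N}$ in
$K$. Choose a progression $P_n\su f^{-1}[U_n]$ of length $n$. Then $f$
converges to $y$ along $\bigcup_nP_n$.
\end{proof}

\section{The space}

\begin{lemma}\label{chain}
The infinite sets
\[
T_\alpha=\{2^i(2j+1): i,j\in\om,\ j\le g_\alpha(i)\}\qquad(\alpha<\bb)
\]
have the following properties.
\begin{enumerate}
\item[(1)] If $\beta<\alpha$, then $T_\beta\sm T_\alpha$ is finite and
$T_\alpha\sm T_\beta$ is infinite.
\item[(2)] Each set $T_\alpha\cap N_k$ is finite.
\item[(3)] Let $E_k\su\N\sm N_k$ be finite for each $k\in\om$. Then for
every sufficiently large $\alpha<\bb$ there are infinitely many $k$ with
$E_k\su T_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
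Item (1) holds because $g_\beta<^*g_\alpha$, and (2) because
$2^i(2j+1)\in N_k$ exactly when $i<k$.

For (3), let $h(k)=\max(E_k\cup\{0\})$. The scale is increasing and is not
bounded by $h$, so for every sufficiently large $\alpha$ there are
infinitely many $k$ with $h(k)\le g_\alpha(k)$. For such $k$, if
$2^i(2j+1)\in E_k$, then $i\ge k$ and
$j\le h(k)\le g_\alpha(k)\le g_\alpha(i)$.
\end{proof}

\begin{theorem}[Kojman and Shelah]\label{ch}
Under CH, some compact, separable van der Waerden space is not Hindman.
\end{theorem}

\begin{proof}
Let $X=\N\cup\{p_\alpha:\alpha\le\bb\}$, where the $p_\alpha$ are distinct
new points. Put
\[
K_{-1}=\emptyset,\qquad
K_\alpha=T_\alpha\cup\{p_\beta:\beta\le\alpha\}\quad(\alpha<\bb),\qquad
K_\bb=X.
\]
Give $X$ the coarsest topology in which all the $K_\alpha$ and all the
singletons of $\N$ are clopen. These sets separate points, so $X$ is
Hausdorff. By (1), the sets
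\begin{equation}\label{base}\tag{$*$}
K_\alpha\sm(K_\beta\cup F),\qquad -1\le\beta<\alpha,\quad
F\su\N\text{ finite},
\end{equation}
form a neighborhood base at $p_\alpha$. They all meet $\N$, by (1) and (2),
so $X$ is separable. By induction on $\alpha\le\bb$, each $K_\alpha$ is
compact: a neighborhood of $p_\alpha$ covers all of $K_\alpha$ outside some
compact set $K_\beta\cup F$. In particular $X$ is compact.

\medskip
\emph{$X$ is not Hindman.} Let $f(n)=n$ for $n\in\N$, with $f(0)$ arbitrary,
and suppose that $f$ IP-converges to $q$ along $FS(B)$. For each $k$, let
$s_k$ be a sum of $2^k$ distinct members of $B$ which exceed $k$ and are
congruent to each other modulo $2^k$. Then $2^k$ divides $s_k$, and
$s_k\to q$. By (3), some $K_\alpha$ with $\alpha<\bb$ contains $s_k$ for
infinitely many $k$. As $K_\alpha$ is closed, it contains $q$. As it is
open, $FS(B\sm\{0,\dots,m-1\})\su T_\alpha$ for some positive $m\in B$.
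Hence $m+s_k\in T_\alpha$ for all $k\ge m$. These infinitely many numbers
are congruent to $m$ modulo $2^m$, so they lie in $N_m$. This contradicts
(2).

\medskip
\emph{$X$ is van der Waerden.} Let $f:\om\to X$ be arbitrary, and put
$L_k=N_k\cup\{p_\bb\}$. By (2), a neighborhood of $p_\bb$ omits only
finitely many points of $L_k$, so the countable set $L_k$ is compact. If
some $f^{-1}[L_k]$ is an AP-set, Lemma~\ref{ctble} applies.

Otherwise, van der Waerden's theorem gives for each $k$ a progression $P_k$
of length $k+1$ with $f[P_k]\cap L_k=\emptyset$. Apply (3) to
$E_k=f[P_k]\cap\N$, taking $\alpha<\bb$ also above the countably many
$\beta<\bb$ with $p_\beta\in f[\om]$. We obtain
\begin{equation}\label{catch}\tag{$**$}
f[P_k]\su K_\alpha\sm L_k\quad\text{for infinitely many }k.
\end{equation}
Thus $f^{-1}[K_\alpha]$ is an AP-set. Under CH we have $\alpha<\om_1$, so
$K_\alpha$ is countable and Lemma~\ref{ctble} applies again.
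\end{proof}

Without CH the set $K_\alpha$ may be uncountable. In that case we first take
coordinatewise limits along the progressions $P_k$, and apply
Lemma~\ref{ctble} to the sequence of limits.

\begin{theorem}\label{zfc}
In ZFC, the space $X$ above is a compact, separable van der Waerden space
which is not Hindman.
\end{theorem}

\begin{proof}
It remains only to derive from \eqref{catch}, without CH, that $f$ converges
along an AP-set. Let $M$ be the infinite set of $k$ given by \eqref{catch}.
Write $P_k=\{a_k+id_k:i\le k\}$ with $d_k\ge1$, and put $z(k,i)=f(a_k+id_k)$
for $k\in M$ and $i\in\om$. Then $z(k,i)\in K_\alpha\sm L_k$ whenever
$k\ge i$.

Given $i$ and an infinite $M'\su M$, let $\gamma\le\alpha$ be least such that
$z(k,i)\in K_\gamma$ for infinitely many $k\in M'$. Along these $k$, the
points $z(k,i)$ eventually avoid each $K_\beta$ with $\beta<\gamma$, by
minimality. They also eventually avoid each finite $F\su\N$, since
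$F\su L_k$ for large $k$. By \eqref{base}, they converge to $p_\gamma$.
Doing this for $i=0,1,\dots$ in turn and diagonalizing, we may shrink $M$ to
an infinite set for which all the limits
\[
y_i=\lim_{k\in M}z(k,i)\qquad(i\in\om)
\]
exist in $\{p_\gamma:\gamma\le\alpha\}$.

By \eqref{base}, this subspace is a copy of the ordinal space $\alpha+1$, in
which countable sets have countable compact closures. So by
Lemma~\ref{ctble} the sequence $(y_i)$ converges along an AP-set $I$ to some
$p_\delta$ with $\delta\le\alpha$. For each $n$, choose a progression
$Q_n\su I\sm\{0,\dots,n\}$ of length $n+1$.

Let $U$ be one of the basic neighborhoods \eqref{base} of $p_\delta$. For all
large $n$ we have $\{y_i:i\in Q_n\}\su U$. Since $U$ is open and each $Q_n$
is finite, there is $h_U:\om\to\om$ such that, for all large $n$,
\[
z(k,i)\in U\quad\text{whenever }i\in Q_n,\ k\in M\text{ and }k\ge h_U(n).
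\]
As $\delta<\bb$, there are fewer than $\bb$ such neighborhoods. Hence one
function $h:\om\to M$ satisfies $h_U<^*h$ for all of them. The set
\[
R_n=\{a_{h(n)}+id_{h(n)}:i\in Q_n\}
\]
is a progression of length $n+1$, and each $U$ contains $f[R_n]$ for all
large $n$. Therefore $f$ converges to $p_\delta$ along the AP-set
$\bigcup_nR_n$.
\end{proof}

\end{document}
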